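\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal T}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Fine layers for the stochastic Allen--Cahn equation]
{A short proof of the emergence and motion of fine layers for the
stochastic Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Allen--Cahn equation on a bounded domain of $\R^n$,
$n\geq 2$, forced by a mild noise that depends only on time. Alfaro,
Antonopoulou, Karali and Matano proved that $\ep$-independent initial
data produce, in a time of order $\ep^2|\ln\ep|$, layers of thickness
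$\mathcal O(\ep)$ which then follow a forced mean curvature flow. We give
a short self-contained proof of this theorem. The analysis of the flow of
the bistable ordinary differential equation, on which the known proof
rests, is replaced by one explicit subsolution, obtained by comparing the
reaction term with $y\ln y$. This subsolution moves the solution only a
small fixed distance away from the unstable zero. That is enough to start
a Fife--McLeod barrier of large amplitude, which both completes the layers
and follows their motion.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\Omega\subset\R^n$, $n\geq2$, be a smooth bounded domain with outer
normal $\nu$. We are concerned with the solution $u^\ep$ of
\begin{equation}\label{AC}
\begin{split}
&\partial_t u=\Delta u+\frac1{\ep^2}f(u)+\frac1\ep\xi^\ep(t),
\quad t>0,\ x\in\Omega,\\
&\frac{\partial u}{\partial\nu}=0,\quad t>0,\ x\in\partial\Omega,\\
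&u(x,0)=u_0(x),\quad x\in\Omega,
\end{split}
\end{equation}
where $f$ is bistable and $\xi^\ep$ is a regular approximation of white
noise. For small $\ep>0$, the solution first separates into two phases
({\it generation of interface}), and the layer between them then moves
({\it propagation of interface}). The main theorem of Alfaro,
Antonopoulou, Karali and Matano \cite[Theorem 3.1]{AAKM} locates this
layer with the optimal accuracy $\mathcal O(\ep)$, from the generation
time onwards. Our purpose is to prove that theorem by a shorter and more
elementary argument.

\subsection{Assumptions}\label{ss:assumptions}

The setting is that of \cite{AAKM}. The function $f\in C^2(\R)$ vanishes
only at three points $a_-<a<a_+$, and
\begin{equation}\label{hyp:f}
f'(a_\pm)<0,\qquad \mu:=f'(a)>0,\qquad \int_{a_-}^{a_+}f(u)\,du=0.
\end{equation}
The initial datum $u_0$ belongs to $C^2(\overline\Omega)$. Its level set
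$\Gamma_0:=\{u_0=a\}$ is a closed $C^{2,\alpha}$ hypersurface, with
$u_0<a$ on the inner side and $u_0>a$ on the outer side, and
\begin{equation}\label{hyp:u0}
\nabla u_0\neq0\ \text{ on }\Gamma_0,\qquad
u_0\neq a\ \text{ on }\partial\Omega.
\end{equation}
(Thus the strict sign condition is understood up to the boundary, as is
also required for \cite[(6.1)]{AAKM}.) The noise is of one of two types.

\smallskip
\noindent{\it (MN1), after Funaki \cite{Fun}.} Here
$\xi^\ep(t)=\ep^{-\gamma_1}\xi(\ep^{-2\gamma_1}t)$ with $0<\gamma_1<1/3$.
The process $\xi$ is centered, stationary and strongly mixing, its paths
are $C^1$, and $|\xi|$, $|\dot\xi|$ are bounded by a deterministic
constant.

\smallskip
\noindent{\it (MN2), after Weber \cite{Web}.} Here
$\xi^\ep=(\rho^\ep*W)'$, where $W$ is a two-sided Brownian motion,
$\rho^\ep(t)=\ep^{-\gamma_2}\rho(\ep^{-\gamma_2}t)$ for a smooth symmetric
mollifier $\rho$ supported in $[-1,1]$, and $0<\gamma_2<2/3$.

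\smallskip
We write $\delta(t):=\ep\xi^\ep(t)$. All we need from the noise is that,
almost surely, for small $\ep$,
\begin{equation}\label{noise}
|\delta(t)|\leq\sqrt\ep,\qquad |\dot\delta(t)|\leq1.
\end{equation}
For (MN1) this holds for all $t\geq0$, because
$\delta=\mathcal O(\ep^{1-\gamma_1})$ and
$\dot\delta=\mathcal O(\ep^{1-3\gamma_1})$. For (MN2) it holds on any
bounded interval. Indeed, pick $h<1/2$ with $\gamma_2(2-h)<1$, so that
also $\gamma_2(1-h)<1/2$. Since $W$ is locally $h$-H\"older continuous, we
have $\delta=\mathcal O(\ep^{1-\gamma_2(1-h)})$ and
$\dot\delta=\mathcal O(\ep^{1-\gamma_2(2-h)})$. From now on a sample path
is fixed.

\subsection{Deterministic and stochastic results}

In the deterministic case, Chen \cite{Chen} proved generation and
propagation with layers of thickness $\mathcal O(\ep|\ln\ep|)$, and
Alfaro, Hilhorst and Matano \cite{AHM} reached $\mathcal O(\ep)$. For
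\eqref{AC} with well-prepared data, the sharp interface limit is due to
Funaki \cite{Fun} and Weber \cite{Web}; Xu and Zhou \cite{XZ} have
recently treated noises that also depend on $x$. The passage to general
data for \eqref{AC}, with optimal thickness, is the contribution of
\cite{AAKM}.

For the generation step, \cite{AAKM} refers to the argument of
\cite[Sections 3 and 4]{AHM}. The barriers there are built from the flow
$Y(\tau,\zeta)$ of a perturbed equation $Y_\tau=f(Y)+\delta$. One needs
two-sided exponential estimates of the flow near the unstable zero, a
sharp bound on $Y_{\zeta\zeta}/Y_\zeta$, and a description of $Y$ at time
$\mu^{-1}|\ln\ep|$, all uniform in the perturbation. The same flow
underlies the generation step in later work, such as \cite{Alf,FP}.

\subsection{Idea of the present proof}

We use neither this flow nor any estimate on it. Two observations make
this possible.

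First, the generation step does not have to bring $u^\ep$ close to
$a_\pm$. Barriers of the form ``shifted wave minus $q(t)$'' remain
subsolutions for any initial amplitude $q<a_+-a$. It is therefore enough
to show that $u^\ep$ has moved away from $a$ by {\it some} fixed amount,
however small.

Second, this weaker statement has an explicit proof. For small $b>0$,
\[
f\big(a+b(1-y)\big)\geq-\mu b\,y\ln y\qquad\text{for all }y>0 .
\]
The two sides are tangent at $y=1$, so nothing is lost in the growth rate
$\mu$. Moreover, the substitution $y=e^{-s}$ turns
$y_t=\Delta y+\ep^{-2}\mu y\ln y$ into
$s_t=\Delta s-|\nabla s|^2+\ep^{-2}\mu s$. The reaction is now linear, and
a subsolution can be written down.

Several ingredients are borrowed. Barriers of large amplitude go back to
Fife and McLeod \cite{FM}. Their combination with a truncated distance
function and with the waves of $f+\delta(t)$ follows
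\cite{AHM,Fun,Web,AAKM}, and our second barrier has the same form as the
one in \cite{AAKM}. Freezing the noise at $t=0$ is taken from \cite{AAKM}.
Cutting off $u_0$ near $\partial\Omega$ and correcting it by a multiple of
$\ep^2e^{\mu t/\ep^2}$ are taken from \cite{AHM}. The substitution
$y=e^{-s}$ is that of Hopf and Cole, and the logarithmic heat equation is
known to have explicit solutions of this form, see \cite{AlCa}. What
appears to be new is the comparison with $y\ln y$, and its coupling with a
barrier of large amplitude.

\section{On the approximating interfaces}\label{s:flow}

For small $|\delta|$, let $a_-(\delta)<a(\delta)<a_+(\delta)$ be the zeros
of $f+\delta$ near $a_-,a,a_+$; they are $C^1$ functions of $\delta$. The
problem
\begin{equation}\label{wave}
m_{zz}+c\,m_z+f(m)+\delta=0\ \text{ on }\R,\qquad
m(\pm\infty)=a_\pm(\delta),\qquad m(0)=a(\delta),
\end{equation}
has a unique solution $c=c(\delta)$, $m=m(z;\delta)$ with $m$ increasing,
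see \cite{FM}. We set
\[
a^\ep:=a(\delta(0)),\qquad \mu_\ep:=f'(a^\ep),\qquad
t^\ep:=\mu_\ep^{-1}\ep^2|\ln\ep|,
\]
so that $a^\ep\to a$ and $\mu_\ep\to\mu$ as $\ep\to0$.

Let $(\gamma^\ep_t)$ be the classical solution of
$V=(n-1)\kappa-c(\delta(t))/\ep$ starting from
$\gamma_0^\ep:=\{u_0=a^\ep\}$, where $V$ is the inward normal velocity and
$\kappa$ the mean curvature. Let $\Omega^\ep_t$ be the region inside
$\gamma^\ep_t$, and $\tilde d(\cdot,t)$ the signed distance to
$\gamma_t^\ep$, negative in $\Omega^\ep_t$. Then $\tilde d(\cdot,0)$ has
the sign of $u_0-a^\ep$, and the law of motion reads
\begin{equation}\label{law}
\tilde d_t=\Delta\tilde d-\frac{c(\delta(t))}{\ep}
\quad\text{on }\gamma^\ep_t.
\end{equation}
As in \cite[Sections 2 and 3]{AAKM}, this flow is part of the setting, and
it is considered on the following interval $[0,\T]$.

For (MN1), the $\gamma^\ep_t$ are strictly convex plane curves, $N>0$ is
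given, and $\T:=\sigma^\ep_N$. This is the first time at which one of
$\kappa$, $\kappa^{-1}$, $|\partial_\theta\kappa|$ exceeds $N$ ($\theta$
being the normal angle), or $\dist(\gamma^\ep_t,\partial\Omega)$ drops
below $1/N$.

For (MN2), $\T:=T$ is a time, independent of $\ep$, up to which the
stochastic mean curvature flow $(\Gamma_t)$ of \cite{DLN} exists in
$\Omega$ and $\tilde d$ converges to the signed distance to $\Gamma_t$.
The convergence is in $C^{2,\alpha}$ near $\Gamma_t$, uniformly in $t$;
see \cite[(2.4)]{AAKM}.

In both cases there is $r>0$ such that, for small $\ep$ and
$0\leq t\leq\T$,
\begin{equation}\label{reach}
\dist(\gamma^\ep_t,\partial\Omega)\geq3r,\qquad
\gamma_t^\ep\text{ has a tubular neighborhood of radius }3r.
\end{equation}
For (MN1) one can take $3r=1/N$, since a disc of radius $1/N$ rolls freely
inside a convex curve of curvature at most $N$ (Blaschke's theorem). For
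(MN2), the $\gamma_t^\ep$ are $C^2$-close to a compact family of embedded
hypersurfaces in $\Omega$.

\section{Main result}\label{s:main}

\begin{theorem}[Emergence and motion of the layers]\label{th:main}
Let the assumptions of subsection \ref{ss:assumptions} hold, with a noise
of type (MN1) or (MN2), and let $0<\eta<\min(a-a_-,a_+-a)$. There are
positive constants $\ep_0$, $C$ and $A$ such that, for $0<\ep<\ep_0$ and
$t^\ep\leq t\leq\T$,
\begin{equation}\label{result}
u^\ep(x,t)\in
\begin{cases}
[a_--\eta,a_++\eta]&\text{for all }x\in\Omega,\\
[a_--\eta,a_-+\eta]&\text{if }x\in\Omega^\ep_t\text{ and }
\dist(x,\gamma_t^\ep)\geq Ce^{At}\ep,\\
[a_+-\eta,a_++\eta]&\text{if }x\notin\Omega^\ep_t\text{ and }
\dist(x,\gamma_t^\ep)\geq Ce^{At}\ep.
\end{cases}
\end{equation}
The constants $C$ and $A$ depend only on $f$, $u_0$, $\Omega$, $r$ and
$\eta$. For (MN1), all three constants are deterministic.
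\end{theorem}

With $Ce^{A\T}$ in the role of the constant, this is
\cite[Theorem 3.1]{AAKM}. The dependence on the length of the time
interval is not displayed in that statement, but it is the same there: in
\cite[subsection 6.1]{AAKM} the constant is chosen larger than $e^{L\T}$
for some $L>0$. In particular, for (MN1), the thickness constant depends
on an upper bound for $\sigma_N^\ep$ in both proofs, and no estimate
uniform over unbounded time intervals is claimed. Unlike in \cite{AAKM},
our $\ep_0$ does not depend on such a bound. The convergence results and
the description of the profile in \cite{AAKM} are deduced there from this
theorem, and we do not revisit those deductions.

We make three reductions. Recall that a function $v$ with
$\partial v/\partial\nu=0$ on $\partial\Omega$ is a subsolution if
\[
\mathcal Lv:=v_t-\Delta v-\ep^{-2}\big(f(v)+\delta(t)\big)\leq0 .
\]
By the comparison principle, a subsolution that starts below $u^\ep$ stays
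below it.

\smallskip
{\it (a) Lower bounds suffice.} We shall use only \eqref{hyp:f},
\eqref{hyp:u0}, \eqref{noise}, \eqref{law}, \eqref{reach}, and the fact
that $\tilde d(\cdot,0)$ has the sign of $u_0-a^\ep$. These properties are
preserved when $u$, $f(u)$, $\delta$, $\tilde d$ are replaced by $-u$,
$-f(-u)$, $-\delta$, $-\tilde d$, since the wave and its speed become
$-m(-z;-\delta)$ and $-c(-\delta)$. Hence it is enough to prove, for
$t^\ep\leq t\leq\T$ and all small $\eta\in(0,1)$, that
\begin{equation}\label{goal}
u^\ep\geq a_--\eta\ \text{ in }\Omega,\qquad
u^\ep\geq a_+-\eta\ \text{ where }\tilde d\geq Ce^{At}\ep .
\end{equation}

{\it (b) We may assume that $u_0$ is locally constant near
$\partial\Omega$.} Each component of $\partial\Omega$ has a closed collar
$S$ on which $u_0-a$ has a strict constant sign. Take a cutoff
$0\leq\zeta\leq1$ supported in $S$ and equal to $1$ near that component,
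and replace $u_0$ by $(1-\zeta)u_0+\zeta\min_Su_0$. This lowers the
solution and, for small $\ep$, does not change the sign of $u_0-a^\ep$.

\smallskip
{\it (c) We may assume that $|f'|,|f''|\leq K$ on $\R$.} Let
$R:=\|u_0\|_\infty+|a_-|+|a_+|+1$. Comparison with the constants $\pm R$
gives $|u^\ep|\leq R$ for small $\ep$. So we can modify $f$ outside
$[-R,R]$, keeping its sign.

\smallskip
Below, $\ep$ is small, in a way that may depend on the constants already
chosen, and $t^\ep\leq\T$, since otherwise there is nothing to prove.
Section \ref{s:emergence} contains the explicit subsolution and Section
\ref{s:motion} the barrier of large amplitude. They are joined in Section
\ref{s:layers}.

\section{Rapid escape from the unstable zero}\label{s:emergence}

\begin{lemma}[A logarithmic minorant]\label{lem:log}
There is $b\in(0,a_+-a)$ with the following property. If $|\delta_*|$ is
small, $a_*:=a(\delta_*)$ and $\mu_*:=f'(a_*)$, then
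\begin{equation}\label{log}
f\big(a_*+b(1-y)\big)+\delta_*\geq-\mu_*b\,y\ln y
\qquad\text{for all }y>0.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\mu_*\geq\mu/2$. Put $y_0:=e^{2K/\mu}$ and take
$b\leq\mu/(2Ky_0)$. The left-hand side of \eqref{log} vanishes at $y=1$.
For $y\geq y_0$ it is at least $-Kb(y-1)$, which suffices because
$K\leq\mu_*\ln y$. For $y\leq y_0$, Taylor's formula bounds it from below
by
\[
-\mu_*b(y-1)-\frac{Kb^2}2(y-1)^2
\geq-\mu_*b\Big[(y-1)+\frac{(y-1)^2}{2y_0}\Big].
\]
The bracket is at most $y\ln y$, since $(y\ln y)''\geq1/y_0$ on $(0,y_0]$.
\end{proof}

\begin{prop}[Escape from $a$]\label{prop:escape}
Let $\Lambda>0$ and $t_*:=t^\ep-\Lambda\ep^2$. There is $M>0$ such that,
for small $\ep$,
\begin{enumerate}
\item[(i)] $u^\ep(x,t_*)\geq a+b/2$ whenever $u_0(x)\geq a^\ep+M\ep$;
\item[(ii)] $u^\ep\geq a_--\eta$ in $\Omega\times[t_*,\T]$.
\end{enumerate}
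\end{prop}

\begin{proof}
(i) Take $\delta_*:=\delta(0)-\ep$. By \eqref{noise},
$\delta(t)\geq\delta_*$ on $[0,t^\ep]$. Also $a_*=a^\ep+\mathcal O(\ep)$
and $\mu_*=\mu_\ep+\mathcal O(\ep)$. Define
\[
w:=a_*+b(1-e^{-s}),\qquad
s:=\theta\varphi-D\ep^2\theta^2,\qquad
\theta(t):=e^{\mu_*t/\ep^2},\qquad
\varphi:=\frac{u_0-a_*}b,
\]
where $D:=2\mu^{-1}\max(|\Delta\varphi|+|\nabla\varphi|^2)$ does not
depend on $\ep$. Since $\ep^2s_t=\mu_*s-\mu_*D\ep^2\theta^2$ and
$\theta\geq1$, we have
\begin{align*}
\ep^2(w_t-\Delta w)
&=be^{-s}\Big[\mu_*s-\ep^2\big(\mu_*D\theta^2+\theta\Delta\varphi
-\theta^2|\nabla\varphi|^2\big)\Big]\\
&\leq\mu_*b\,se^{-s}\leq f(w)+\delta_*,
\end{align*}
the last step being \eqref{log} with $y=e^{-s}$. The Neumann condition
holds by (b), and at $t=0$ we have $w\leq a_*+bs\leq u_0$. Hence
$w\leq u^\ep$ on $[0,t^\ep]$. Now
\[
\ep\theta(t_*)=\exp\Big[\Big(\frac{\mu_*}{\mu_\ep}-1\Big)|\ln\ep|
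-\mu_*\Lambda\Big]\to e^{-\mu\Lambda}\qquad\text{as }\ep\to0.
\]
So, for $M$ large, $s=(\ep\theta)\varphi/\ep-D(\ep\theta)^2\geq1$ at time
$t_*$ wherever $u_0\geq a^\ep+M\ep$. At those points
$w\geq a_*+b(1-e^{-1})\geq a+b/2$.

(ii) On $[-R,a_--\eta]$ we have $f+\delta(t)\geq\omega$ for some
$\omega>0$ independent of $\ep$. Thus $-R+\omega t/\ep^2$ is a subsolution
until it reaches $a_--\eta$, which happens at a time
$\mathcal O(\ep^2)<t_*$. Afterwards the constant $a_--\eta$ is a
subsolution.
\end{proof}

\section{Completion and propagation of the layers}\label{s:motion}

\subsection{The traveling waves}

The next lemma is classical, see \cite{CHL,Fun}. We include a proof so
that no estimate has to be imported.

\begin{lemma}\label{lem:wave}
For $|\delta|\leq\delta_0$ with $\delta_0$ small, $m$ is $C^1$ in
$(z,\delta)$, $m_z>0$, and there are $C_0,\lambda>0$ such that
$|c(\delta)|\leq C_0|\delta|$, $|m_\delta|\leq C_0$ and
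\[
|m-a_\pm(\delta)|+m_z+|m_{zz}|\leq C_0e^{-\lambda|z|}
\qquad\text{for }\pm z\geq0.
\]
\end{lemma}

\begin{proof}
By \eqref{hyp:f}, $c(0)=0$ and $U:=m(\cdot;0)$ solves
$U'=(2\int_U^{a_+}f)^{1/2}$. So $U'$ is comparable to
$\exp(-|f'(a_\pm)|^{1/2}|z|)$ as $z\to\pm\infty$. Consider the $C^1$ map
\[
(m,c,\delta)\mapsto\big(m''+cm'+f(m)+\delta,\ m(0)-a(\delta)\big)
\]
from $C^2_b(\R)\times\R^2$ to $C_b(\R)\times\R$. To invert its derivative
in $(m,c)$ at $(U,0,0)$, we must solve $\psi''+f'(U)\psi+lU'=g$ with
$\psi(0)$ prescribed, that is, $(U'^2(\psi/U')')'=(g-lU')U'$. The
condition $\psi\in C^2_b$ forces $l=\int gU'/\int U'^2$ and
\[
U'^2(\psi/U')'=\int_{-\infty}^z(g-lU')U'=-\int_z^\infty(g-lU')U'
=\mathcal O(U'(z)).
\]
This determines a unique $\psi$, which is bounded, and hence in $C^2_b$ by
the equation. The implicit function theorem gives a $C^1$ curve
$\delta\mapsto(m,c)\in C_b^2\times\R$ of solutions, whence the bounds on
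$c$ and $m_\delta$.

For large $Z$ and small $\delta$, we have $m_z>0$ on $[-Z,Z]$, while
$f'(m)$ is below a negative constant for $|z|\geq Z$. The maximum
principle on the two half-lines, applied to the bounded solution $m_z$ of
$\psi''+c\psi'+f'(m)\psi=0$, gives $0<m_z\leq C_0e^{-\lambda|z|}$. So $m$
converges exponentially at $\pm\infty$ to zeros of $f+\delta$, which must
be $a_\pm(\delta)$. Thus $(m,c)$ is the solution of \eqref{wave}, and the
equation gives the bound on $m_{zz}$.
\end{proof}

\subsection{The truncated distance}

Fix a smooth function $\chi$ with $0\leq\chi'\leq1$, equal to the identity
on $[-r,r]$ and constant on each of $(-\infty,-2r]$ and $[2r,\infty)$. Set
$d:=\chi(\tilde d)$. By \eqref{reach}, $d$ is $C^{2,1}$ for $t>0$ and
locally constant near $\partial\Omega$.

\begin{lemma}\label{lem:d}
There is $C_1>0$ such that, for small $\ep$:
\begin{enumerate}
\item[(i)] $|\nabla d|\leq1$, $|\Delta d|\leq C_1$ and
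$|d_t|\leq C_1\ep^{-1/2}$;
\item[(ii)] where $|d|<r$, we have $|\nabla d|=1$ and
$|d_t-\Delta d+c(\delta(t))/\ep|\leq C_1|d|$.
\end{enumerate}
Moreover, for each $M>0$ there is $M'>0$ such that, for small $\ep$:
\begin{enumerate}
\item[(iii)] if $t\leq t^\ep$ and $d(x,t)\geq M'\ep$, then
$u_0(x)\geq a^\ep+M\ep$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|\tilde d(x,t)|\leq2r$, and let $\kappa_i$ be the principal
curvatures at the point of $\gamma^\ep_t$ nearest to $x$, so that
$|\kappa_i|\leq1/(3r)$. The derivative $\tilde d_t$ is constant along
normals, so \eqref{law} and \cite[Lemma 14.17]{GT} give
\[
\tilde d_t=\sum_i\kappa_i-\frac{c(\delta(t))}\ep,\qquad
\Delta\tilde d=\sum_i\frac{\kappa_i}{1+\kappa_i\tilde d}.
\]
Since $|c(\delta(t))|\leq C_0\sqrt\ep$, (i) and (ii) follow.

For (iii), note that $|d(x,t)-d(x,0)|\leq C_1\ep^{-1/2}t^\ep\leq\ep$.
Hence, if $M'>1$, then $\tilde d(x,0)\geq(M'-1)\ep>0$ and $u_0(x)>a^\ep$.
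By \eqref{hyp:u0}, there is a band $\{|u_0-a|\leq h_0\}$ that avoids
$\partial\Omega$ and on which $|\nabla u_0|\geq\vartheta>0$. If
$u_0(x)<a^\ep+M\ep$, the curve of steepest descent from $x$ reaches
$\gamma^\ep_0$ within length $M\ep/\vartheta$. This is impossible for
$M':=2+M/\vartheta$.
\end{proof}

\subsection{A barrier of large amplitude}

\begin{prop}[Subsolution for the propagation]\label{prop:barrier}
Let $0<q_0<a_+-a$. There are $\beta,A,B>0$ such that the following holds
for small $\ep$. Given $t_*\in(0,\T)$ and $p_0\geq0$, let $p,q$ solve
\begin{equation}\label{pq}
\dot q=A-\frac{\beta q}{\ep^2},\qquad
\dot p=Ap+\frac{Bq}{\ep^2},\qquad q(t_*)=q_0,\quad p(t_*)=p_0.
\end{equation}
Then
\[
v(x,t):=m\Big(\frac{d(x,t)}\ep-p(t);\delta(t)\Big)-q(t)
\]
is a subsolution for $t_*\leq t\leq\T$, as long as $\ep p(t)\leq r/2$.
\end{prop}

\begin{proof}
Write $f(m-q)=f(m)+kq$, where $k(m,q):=-\int_0^1f'(m-\sigma q)\,d\sigma$.
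This function is continuous, and it is positive on
$\{a_-,a_+\}\times[0,q_0]$: indeed $f'(a_\pm)<0$, and $f(a_\pm-q)>0$ for
$0<q<a_+-a$. So there are $\beta>0$ and $Z_0>0$ such that
$k(m(z;\delta),q)\geq\beta$ for $|z|\geq Z_0$, small $|\delta|$ and
$0\leq q\leq q_0$. For $|z|\leq Z_0$, $m_z$ has a positive lower bound and
$k\geq-K$. Hence, for some $B>0$,
\begin{equation}\label{k}
k\geq\beta-Bm_z\qquad\text{for all }z\in\R,\ 0\leq q\leq q_0.
\end{equation}
Whatever the value of $A>0$, we have $0<q(t)\leq q_0$ and $p(t)\geq0$ for
small $\ep$.

Put $z:=d/\ep-p$. Using \eqref{wave}, we find
\begin{gather*}
\mathcal Lv=E-\dot p\,m_z-\dot q-\frac{kq}{\ep^2},\\
E:=\frac{m_z}\ep\Big(d_t-\Delta d+\frac{c(\delta)}\ep\Big)
+\frac{m_{zz}}{\ep^2}\big(1-|\nabla d|^2\big)+m_\delta\dot\delta .
\end{gather*}
The last term of $E$ is at most $C_0$. Where $|d|<r$, Lemma
\ref{lem:d} (ii) bounds the other two by $C_1(|z|+p)m_z$, and $|z|m_z$ is
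bounded. Where $|d|\geq r$, we have $|z|\geq r/(2\ep)$, so these two terms
are $\mathcal O(\ep^{-2}e^{-\lambda r/(2\ep)})$. Therefore
$E\leq A(1+p\,m_z)$ for a constant $A$ independent of $\ep$, $p$ and $q$.
With this choice, \eqref{k} and \eqref{pq} give
\[
\mathcal Lv\leq\Big(A-\dot q-\frac{\beta q}{\ep^2}\Big)
+m_z\Big(Ap-\dot p+\frac{Bq}{\ep^2}\Big)=0 .
\]
The Neumann condition holds because $d$ is locally constant near
$\partial\Omega$.
\end{proof}

The function $p$ is increasing, and integrating \eqref{pq} yields
\begin{equation}\label{pq-bounds}
q(t)\leq q_0e^{-\beta(t-t_*)/\ep^2}+\frac{A\ep^2}\beta,\qquad
p(t)\leq\Big(p_0+\frac{B(q_0+1)}\beta\Big)e^{At}.
\end{equation}

\section{Description of the layers: proof of Theorem \ref{th:main}}
\label{s:layers}

We must prove \eqref{goal}. Take $b$ from Lemma \ref{lem:log}, set
$q_0:=a_+-a-b/4$, and take $\beta$, $A$, $B$ from Proposition
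\ref{prop:barrier}. We may assume $\eta\leq q_0/2$. Choose $\Lambda>0$ and
$Z>0$ such that, for small $|\delta|$,
\[
q_0e^{-\beta\Lambda}\leq\frac\eta4,\qquad
m(Z;\delta)\geq a_+-\frac\eta2,\qquad
m(-Z;\delta)\leq a_-+\frac\eta2 .
\]
Let $t_*=t^\ep-\Lambda\ep^2$ and $M$ be as in Proposition
\ref{prop:escape}. Part (ii) of that proposition is the first inequality
in \eqref{goal}. Let $M'$ be given by Lemma \ref{lem:d} (iii), and let $v$
be the barrier of Proposition \ref{prop:barrier} with $p_0:=M'+Z$.

We check that $v\leq u^\ep$ at time $t_*$. Where $d(x,t_*)\geq M'\ep$,
Lemma \ref{lem:d} (iii) and Proposition \ref{prop:escape} (i) give
\[
v\leq a_+(\delta(t_*))-q_0\leq a+\frac b2\leq u^\ep .
\]
Elsewhere $d/\ep-p_0\leq-Z$, and Proposition \ref{prop:escape} (ii) gives
\[
v\leq a_-+\frac\eta2-q_0\leq a_--\eta\leq u^\ep .
\]
Hence $v\leq u^\ep$ for as long as $\ep p\leq r/2$.

By \eqref{pq-bounds}, $p(t)+Z\leq C_2e^{At}$ with
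$C_2:=p_0+Z+B(q_0+1)/\beta$. Set $C:=2C_2\diam\Omega/r\geq C_2$, and
suppose that $t^\ep\leq t\leq\T$ and $\tilde d(x,t)\geq Ce^{At}\ep$. Since
$\tilde d\leq\diam\Omega$, we have $C_2e^{At}\ep\leq r/2$. Thus the
comparison is valid up to time $t$, and
\[
d(x,t)\geq\min\big(\tilde d(x,t),r\big)\geq C_2e^{At}\ep
\geq\ep\big(p(t)+Z\big).
\]
Moreover $t-t_*\geq\Lambda\ep^2$, so $q(t)\leq\eta/2$ by
\eqref{pq-bounds}. We conclude that
\[
u^\ep(x,t)\geq v(x,t)\geq m(Z;\delta(t))-\frac\eta2\geq a_+-\eta .
\]
This is the second inequality in \eqref{goal}, and Theorem \ref{th:main}
follows. \qed

\begin{thebibliography}{99}

\bibitem{Alf} M. Alfaro, {\it Generation, motion and thickness of
transition layers for a nonlocal Allen--Cahn equation}, arXiv:0906.1330.

\bibitem{AAKM} M. Alfaro, D. Antonopoulou, G. Karali and H. Matano, {\it
Generation of fine transition layers and their dynamics for the stochastic
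Allen--Cahn equation}, arXiv:1812.03804.

\bibitem{AlCa} M. Alfaro and R. Carles, {\it Superexponential growth or
decay in the heat equation with a logarithmic nonlinearity},
arXiv:1703.08103.

\bibitem{AHM} M. Alfaro, D. Hilhorst and H. Matano, {\it The singular
limit of the Allen--Cahn equation and the FitzHugh--Nagumo system}, J.
Differential Equations {\bf 245} (2008), 505--565.

\bibitem{Chen} X. Chen, {\it Generation and propagation of interfaces for
reaction-diffusion equations}, J. Differential Equations {\bf 96} (1992),
116--141.

\bibitem{CHL} X. Chen, D. Hilhorst and E. Logak, {\it Asymptotic behavior
of solutions of an Allen--Cahn equation with a nonlocal term}, Nonlinear
Anal. {\bf 28} (1997), 1283--1298.

\bibitem{DLN} N. Dirr, S. Luckhaus and M. Novaga, {\it A stochastic
selection principle in case of fattening for curvature flow}, Calc. Var.
Partial Differential Equations {\bf 13} (2001), 405--425.

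\bibitem{FM} P. C. Fife and J. B. McLeod, {\it The approach of solutions
of nonlinear diffusion equations to travelling front solutions}, Arch.
Rational Mech. Anal. {\bf 65} (1977), 335--361.

\bibitem{Fun} T. Funaki, {\it Singular limit for stochastic
reaction-diffusion equation and generation of random interfaces}, Acta
Math. Sin. (Engl. Ser.) {\bf 15} (1999), 407--438.

\bibitem{FP} T. Funaki and H. Park, {\it Motion of sharp interface of
Allen--Cahn equation with anisotropic nonlinear diffusion},
arXiv:2403.01732.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Web} H. Weber, {\it On the short time asymptotic of the
stochastic Allen--Cahn equation}, Ann. Inst. Henri Poincar\'e Probab.
Stat. {\bf 46} (2010), 965--975.

\bibitem{XZ} W. Xu and S. Zhou, {\it Generalised stochastic curvature flow
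in $d\geq2$, and sharp interface limit for the stochastic Allen--Cahn
equation with nonlinear diffusion}, arXiv:2608.11695.

\end{thebibliography}

\end{document}
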